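\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Using cycles mod $p$ to count the vertices\\ of higher dimensional Birkhoff polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation bound for colorings of random partial designs, and apply it to colorings that satisfy a linear equation mod $p$ along almost every line. This allows us to control the degeneracy of the vertices of higher dimensional Birkhoff polytopes.

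In particular, we show that the polytope of $n\times n\times n$ tristochastic arrays has
\[(\Theta(n))^{3n^2}=L_n^{3+o(1)}\]
vertices, where $L_n$ is the number of Latin squares of order $n$. This determines the exponent in a problem of Linial and Luria. We obtain the corresponding result in every dimension, and more generally for the polytopes of $t$-wise independent distributions.
\end{abstract}

\section{Introduction}

Let $A$ be a $0$--$1$ matrix with $N$ rows, and suppose that our task is to count the vertices of the polytope $\{x\ge 0: Ax=\mathbf 1\}$. A vertex is determined by its support, and this support has at most $N$ elements, which gives an easy upper bound. For a matching lower bound, one can look for many sets $S$ of roughly $N$ columns that support a point of the polytope. Any such $S$ also supports a vertex. However, this vertex may vanish on a large part of $S$, and then the same vertex arises from far too many sets $S$. For doubly stochastic matrices, this degeneracy always occurs.

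Since vertices are rational, we can try to reduce them modulo a prime $p$. To rule out degeneracy for a random $S$, we would then like to show that
\begin{equation}\label{eqfirstmoment}
\frac1N\log \E\left|\left\{x\in\F_p^S\,:\,Ax=s\mathbf 1,\ x\text{ has $z|S|$ zeros}\right\}\right|
\end{equation}
is negative for all $s\in\F_p$ and all $z$ not too close to $0$ or $1$.

M\'esz\'aros \cite{Mes2,MesG} introduced a method for a first moment problem of a similar kind, namely counting the cocycles of sparse random $2$-complexes. Although the complex is sparse, a cochain is a \emph{dense} edge-colored graph. A large deviation principle in the style of Chatterjee and Varadhan \cite{CV} therefore turns the first moment into an optimization problem over graphons. In this problem the entropy of a graphon competes with a term involving its convolution with itself, and Gibbs' inequality shows that the optimum is zero.

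We apply this idea to \eqref{eqfirstmoment}. In our setting, the rows of $A$ are the edges of a dense hypergraph. We color each row by the values of $x$ that occur in its equation, and we again arrive at a convolution inequality. Two further ingredients are needed. First, we need a negative exponent, so we have to understand when the inequality is almost tight. Second, $p$ has to grow with the size of the problem, so compactness arguments are replaced by a finitary regularity lemma with polynomially small errors. The use of a first moment over $\F_p$ to control the rational solutions of a sparse random system goes back to the work of Huang \cite{Huang} and M\'esz\'aros~\cite{MesS} on random regular graphs.

\subsection{The vertices of higher dimensional Birkhoff polytopes}

Fix integers $1\le t<k$. The elements of $[n]^k$ are called \emph{cells}. For a cell $\sigma$ and $J\subset[k]$, let $\sigma_J\in[n]^J$ be the restriction of $\sigma$ to $J$. Throughout the paper, the letter $T$ denotes a $t$-element subset of $[k]$. An element $\tau\in[n]^T$ is called a \emph{line} of direction $T$, and a cell $\sigma$ lies on $\tau$ if $\sigma_T=\tau$. For $t=k-1$, these are the axis-parallel lines in the usual sense. Let
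\[r=\binom kt\qquad\text{and}\qquad N=rn^t.\]
Thus, there are $N$ lines, and each cell lies on $r$ of them. We consider the polytope
\[\Omega_n=\Omega_n^{k,t}=\Big\{x:[n]^k\to[0,\infty)\,:\,\sum_{\sigma\text{ on }\tau}x(\sigma)=1\text{ for every line }\tau\Big\},\]
and denote the number of its vertices by $V^{k,t}(n)$. After scaling by $n^{-t}$, this is the set of $t$-wise independent distributions on $[n]^k$ with uniform marginals.

The polytope $\Omega_n^{2,1}$ consists of the doubly stochastic matrices, so $V^{2,1}(n)=n!$ by Birkhoff's theorem. The polytope $\Omega_n^{d+1,d}$ is the \emph{$d$-dimensional Birkhoff polytope}. Its integer points are the $d$-dimensional permutations. By the results of Linial and Luria \cite{LLperm} and Keevash \cite{KeevashII}, their number is
\begin{equation}\label{eqL}
L_{n,d}=\left((1+o(1))\frac n{e^d}\right)^{n^d}.
\end{equation}
For $d=2$, we obtain the tristochastic arrays, and $L_n=L_{n,2}$ is the number of Latin squares.

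It has long been known that for $k\ge3$ there are also fractional vertices, see for example \cite{JR,BC,FS}. Bolker \cite{Bolker} related the supports of the vertices to acyclic simplicial complexes. Without the positivity constraint, the enumeration of acyclic complexes was studied by Kalai \cite{Kalai} and by Linial and Peled \cite{LP}. The problem of finding the asymptotic number of vertices was taken up by Linial and Luria \cite{LL}, who proved that
\[L_n^{3/2-o(1)}\le V^{3,2}(n)\le L_n^{3+o(1)}.\]
The exponent in the lower bound was improved to $2$ by Linial, Luria and Trakhtman \cite{LLT}. Half-integral arrays cannot give a larger exponent, since they have at most $2n^2$ nonzero entries. For $d\ge3$, we are not aware of an earlier lower bound of the form $L_{n,d}^{c}$ with $c>1$. Upper bounds based on McMullen's theorem \cite{McM} were given in \cite{LZZ,PT}.

We show that, apart from Birkhoff's case $k=2$, counting supports gives the right answer up to a factor $e^{O(N)}$.

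\begin{theorem}\label{thm1}
Let $k\ge3$ and $1\le t<k$ be fixed. Then, as $n\to\infty$,
\[\left(\frac{r^{r-1}}{r!\,e^{r-1}}-o(1)\right)n^{k-t}\le V^{k,t}(n)^{1/N}\le\left(\frac e{2r}+o(1)\right)n^{k-t}.\]
\end{theorem}

The new part of Theorem~\ref{thm1} is the lower bound.

\begin{corollary}\label{cor1}
For every $d\ge2$ and all large enough $n$,
\[L_{n,d}^{d+1}\le V^{d+1,d}(n)\le L_{n,d}^{d+1}\,e^{O(n^d)}.\]
Moreover, $(0.203n)^{3n^2}\le V^{3,2}(n)\le(0.454n)^{3n^2}$ for all large enough $n$.
\end{corollary}

In the rest of the paper, $k\ge3$ and $1\le t<k$ are fixed, so $r\ge k\ge3$. The next corollary says that a typical vertex is almost non-degenerate.

\begin{corollary}\label{cor2}
There is a constant $C$ such that for all large enough $n$, all but an $e^{-N}$ fraction of the vertices of $\Omega_n$ have at least $(1-C/\log n)N$ nonzero entries.
\end{corollary}

We also obtain the whole $f$-vector with the same precision. Let $\rho\le N$ be the rank of the equations defining $\Omega_n$. Since $\Omega_n$ contains a strictly positive array, $\dim\Omega_n=n^k-\rho$.

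\begin{corollary}\label{cor3}
Let $f_j$ be the number of $j$-dimensional faces of $\Omega_n$. Uniformly in $0\le j\le\dim\Omega_n$,
\[\left(\frac{r^r}{r!\,e^r}-o(1)\right)^N\binom{n^k}{\rho+j}\le f_j\le\binom{n^k}{\rho+j}.\]
\end{corollary}

\subsection{Profiles and a large deviation bound for colored packings}\label{secintroLD}

The sets $S$ that we use have exactly $r$ cells on almost every line. It is convenient to describe them as follows. Each line $\tau$ has $r$ \emph{slots} $(\tau,1),\dots,(\tau,r)$. A \emph{block} over a cell $\sigma$ is a set of $r$ slots, one on each of the lines $\sigma_T$. The number of blocks is
\[Q=r^rn^k.\]
Every slot is in $\Delta=Q/N=r^{r-1}n^{k-t}$ blocks, and two distinct slots are in at most $\Delta/n$ common blocks.

Let
\[\gamma=\frac1{100r}\qquad\text{and}\qquad\eta=n^{-1/4},\]
and let $m$ be an integer such that $u=1-m/N$ satisfies
\begin{equation}\label{equ}
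\tfrac12n^{-\gamma}\le u\le2kn^{-\gamma}.
\end{equation}
We always assume that $n$ is large enough, and all implicit constants depend only on $k$.

A \emph{packing} is a sequence $M=(B_1,\dots,B_m)$ of pairwise disjoint blocks. A slot is \emph{free} if it is in none of these blocks, and a line is \emph{full} if it has no free slots. There are $ruN$ free slots, so at most $ruN$ lines are not full. We will see that the number of packings is close to
\[R=(Qe^{-r})^N.\]

Let $G$ be a finite set of colors. A \emph{coloring} is a map $\psi$ from the set of slots to $G$. The \emph{pattern} of a line $\tau$ is $(\psi(\tau,1),\dots,\psi(\tau,r))\in G^r$. A packing is \emph{compatible} with $\psi$ if each of its blocks is monochromatic.

A \emph{profile} $W$ assigns a probability vector $(W^g(\tau))_{g\in G}$ to each line $\tau$. Profiles are our finite substitutes for the cochain graphons of \cite{MesG}. We write $\E_\sigma$ and $\E_\tau$ for the averages over all cells and over all lines. Given a set of patterns $\mathcal C\subset G^r$ and a function $\phi:G\times[0,1]\to[n^{-\gamma},2]$, let $\phi_W^g(\tau)=\phi(g,W^g(\tau))$, and
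\begin{align*}
\Theta(W)&=\E_\sigma\sum_{g\in G}\prod_T\frac{W^g(\sigma_T)}{\phi_W^g(\sigma_T)},\\
Y(W)&=\E_\tau\sum_{(g_1,\dots,g_r)\in\mathcal C}\ \prod_{i=1}^r\phi_W^{g_i}(\tau),\\
\Phi(W)&=\max\left(\Theta(W),\tfrac12\right)+Y(W)-2.
\end{align*}
The function $\phi$ is a free parameter, which we choose separately in each application.

\begin{theorem}\label{thmLD}
Let $|G|\le n^\gamma$, $g_0\in G$, $0\le z_1\le z_2\le1$ and $0\le\delta\le1$, and let $\mathcal C$ and $\phi$ be as above. Let $\mathcal B$ be the set of packings that are compatible with some coloring in which
\begin{enumerate}[(a)]
\item the fraction of slots of color $g_0$ is between $z_1$ and $z_2$, and
\item at most $\delta N$ lines have a pattern outside $\mathcal C$.
\end{enumerate}
Then
\[\frac1N\log\frac{|\mathcal B|}R\le\sup_W\Phi(W)+O\left(\delta\log n+n^{-\gamma/2}\right),\]
where the supremum is over the profiles with $z_1-\eta\le\E_\tau W^{g_0}(\tau)\le z_2+\eta$.
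\end{theorem}

\subsection{Open questions}

Theorem~\ref{thm1} does not determine the constant in the base. For large $r$, the two bounds differ by a factor of about $\sqrt{\pi r/2}$.

\begin{conjecture}
The sequence $n^{t-k}\,V^{k,t}(n)^{1/N}$ is convergent.
\end{conjecture}

Our lower bound only counts vertices whose support is almost regular, so we do not expect it to give the limit.

The denominators of a vertex of $\Omega_n^{d+1,d}$ play a role similar to the torsion in the homology of an acyclic complex, which can be exponentially large \cite{Kalai}. This suggests the following.

\begin{conjecture}
For $d\ge2$ and almost all vertices $x$ of $\Omega_n^{d+1,d}$, the least common denominator of the entries of $x$ is $\exp(\Theta(n^d))$.
\end{conjecture}

It would also be interesting to know how far the error term in Corollary~\ref{cor2} can be reduced.

\section{Preliminaries on packings}

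\subsection{Counting typical packings}

For a packing $M$, let $w(\tau)$ be the fraction of the slots of $\tau$ that are free. We call $M$ \emph{typical} if for all $J\subset I\subset[k]$ with $|J|\le t$ and all $a\in[n]^J$, we have
\begin{equation}\label{eqtypical}
\E_\sigma\Bigg[\prod_{T\subset I,\ T\ne J}\frac{w(\sigma_T)}u\ \Bigg|\ \sigma_J=a\Bigg]=1\pm\eta.
\end{equation}
Here $\subset$ allows equality, and $1\pm\eta$ stands for a number in $[1-\eta,1+\eta]$.

The next lemma follows from the standard analysis of random greedy matchings, as in \cite{BB,Keevash}. We include a proof, since we need polynomially small errors.

\begin{lemma}\label{lemmatypical}
The number of typical packings is at least $R\exp(-O(Nn^{-\gamma/2}))$.
\end{lemma}
\begin{proof}
Choose $B_1,B_2,\dots$ one by one, each uniformly among the \emph{available} blocks, that is, those disjoint from the earlier ones. Let $w_i(\tau)$ be the fraction of free slots of $\tau$ after $i$ steps, and let
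\[u_i=1-\frac iN,\qquad h_i=\frac1{Nu_i},\qquad\varepsilon_i=n^{-1/3}u_i^{-4r}\qquad(0\le i\le m).\]
Then $u_{i+1}=(1-h_i)u_i$, so
\begin{equation}\label{eqeps}
\varepsilon_{i+1}-\varepsilon_i\ge4rh_i\varepsilon_i.
\end{equation}
By \eqref{equ}, we have $\varepsilon_i\le\eta$, and both $h_i$ and $u_i^{-r}/n$ are $O(n^{-0.99})=o(\varepsilon_i)$.

Fix $(I,J,a)$, and let $j\le r$ be the number of factors in \eqref{eqtypical}. Take a uniform cell $\sigma$ with $\sigma_J=a$, and a uniform slot on each of the $j$ lines $\sigma_T$ with $T\subset I$, $T\ne J$. Let $X_i$ be the probability over these choices that all the $j$ slots are free after $i$ steps, that is,
\[X_i=\E_\sigma\Bigg[\prod_{T\subset I,\ T\ne J}w_i(\sigma_T)\ \Bigg|\ \sigma_J=a\Bigg].\]
Let $Z_i=X_i/u_i^j$, so $Z_0=1$. None of the sets $T$ above is contained in $J$. Hence any given slot is selected with probability at most $1/n$, and $0\le X_i-X_{i+1}\le r/n$.

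We stop the process at time $m$, or at the first time $i$ when $|Z_i-1|>\varepsilon_i$ for some $(I,J,a)$. Suppose that it has not stopped by time $i$. The case $I=[k]$, $|J|=t$ shows that each free slot is in $(1\pm\varepsilon_i)\Delta u_i^{r-1}$ available blocks. There are $rNu_i$ free slots, so the number of available blocks is
\begin{equation}\label{eqavailable}
(1\pm\varepsilon_i)Qu_i^r>0.
\end{equation}
Since two slots are in at most $\Delta/n$ common blocks, $B_{i+1}$ meets a given set of $j$ free slots with probability $(1\pm3\varepsilon_i)jh_i$. Therefore,
\begin{equation}\label{eqdrift}
\left|\E[Z_{i+1}-Z_i\mid B_1,\dots,B_i]\right|=Z_i\left|\frac{1-(1\pm3\varepsilon_i)jh_i}{(1-h_i)^j}-1\right|\le4rh_i\varepsilon_i.
\end{equation}

The martingale part of $Z_i$ has increments $\E[\xi_i\mid B_1,\dots,B_i]-\xi_i$, where $\xi_i=(X_i-X_{i+1})/u_{i+1}^j$. We have $0\le\xi_i\le b$ with $b=ru^{-r}/n=O(n^{-0.99})$, and the conditional mean of $\xi_i$ is $O(h_i)$. So the sum of the conditional variances is at most $v=O(b\log n)$. By Freedman's inequality \cite{Freedman}, the stopped martingale leaves $[-\varepsilon_0,\varepsilon_0]$ with probability at most
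\[2\exp\left(-\frac{\varepsilon_0^2}{2v+2b\varepsilon_0}\right)\le\exp(-n^{1/4}).\]
There are $O(n^t)$ triples $(I,J,a)$, so with probability at least $1/2$ this happens for none of them. In that case \eqref{eqeps} and \eqref{eqdrift} give $|Z_i-1|\le\varepsilon_0+(\varepsilon_i-\varepsilon_0)$ up to and including the stopping time. Thus, the process runs for $m$ steps and produces a typical packing.

By \eqref{eqavailable}, each such outcome has probability at most $\prod_{i<m}((1-\eta)Qu_i^r)^{-1}$. Since $\prod_{i<m}u_i\ge N!/N^N\ge e^{-N}$, there are at least $\frac12(1-\eta)^NQ^me^{-rN}$ typical packings. Finally, $Q^{N-m}=\exp(O(Nn^{-\gamma}\log n))$.
\end{proof}

\subsection{Completing a typical packing}

We will find our vertices in a slightly larger array. Given a large integer $\bar n$, let
\begin{equation}\label{eqparameters}
\ell=\lceil\bar n^{1-\gamma}\rceil,\qquad n=\bar n-\ell,\qquad u_*=1-(n/\bar n)^{k-t},\qquad m=\lfloor(1-u_*)N\rfloor,
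\end{equation}
where $N=rn^t$ as before. Then $u_*=(k-t+o(1))n^{-\gamma}$ and $u_*\le u\le u_*+1/N$, so \eqref{equ} holds.

For a packing $M$, let $x_M(\sigma)$ be $1/r$ times the number of blocks of $M$ over $\sigma$. We extend $x_M$ by zero from $[n]^k$ to $[\bar n]^k$.

\begin{lemma}\label{lemmacomplete}
With the choices \eqref{eqparameters}, for every typical packing $M$, there is an $x\in\Omega_{\bar n}$ such that $x\ge x_M$.
\end{lemma}
\begin{proof}
In this proof, cells and lines are those of $[\bar n]^k$. Set $w(\tau)=1$ if $\tau$ has a coordinate larger than $n$. Then the sum of $x_M$ over any line $\tau$ is $1-w(\tau)$. Let $D=\bar n^{k-t}$ be the number of cells on a line, and let $I(\sigma)=\{i:\sigma_i\le n\}$. We define
\[y(\sigma)=\begin{cases}\displaystyle\frac1D\prod_{T\subset I(\sigma)}\frac{w(\sigma_T)}u&\text{if }I(\sigma)\ne[k],\\[1ex]0&\text{otherwise.}\end{cases}\]

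We claim that the sum of $y$ over any line $\tau$ is $(1\pm2\eta)w(\tau)$. This sum is the mean of $Dy(\sigma)$ for a uniform cell $\sigma$ on $\tau$. Let $T_0$ be the direction of $\tau$, and let $J=\{i\in T_0:\tau_i\le n\}$. Conditioned on $I(\sigma)=I$, the restriction $\sigma_I$ is uniform in $[n]^I$ subject to $\sigma_J=\tau_J$, so we can use \eqref{eqtypical}. If $J\ne T_0$, then $I\ne[k]$, and every conditional mean is $1\pm\eta$. If $J=T_0$, then the conditional mean is $(1\pm\eta)w(\tau)/u$ for each $I\ne[k]$, and $I(\sigma)\ne[k]$ has probability $u_*=(1-o(\eta))u$. This proves the claim.

Let
\[z=\frac1D-x_M-(1-2\eta)y.\]
For $J\subset[k]$ and $a\in[\bar n]^J$, let $z_J(a)$ be the sum of $z(\sigma)$ over the cells with $\sigma_J=a$. By the claim, $0\le z_T\le4\eta$ for all $T$. Hence
\begin{equation}\label{eqmarginal}
0\le z_J\le4\eta\,\bar n^{t-|J|}\qquad\text{for }|J|\le t.
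\end{equation}
Let $\mu$ be the uniform probability vector on $\{n+1,\dots,\bar n\}$, and let $P_J$ be the linear operator given by
\[(P_Jz)(\sigma)=z_J(\sigma_J)\prod_{i\notin J}\mu(\sigma_i).\]
We have $P_JP_{J'}=P_{J\cap J'}$. Thus, the array
\[z'=z-\prod_T(\mathrm{Id}-P_T)\,z\]
satisfies $P_Tz'=P_Tz$ for every $T$, that is, it has the same line sums as $z$. Therefore, all the line sums of $x=x_M+(1-2\eta)y+z'$ are equal to $1$.

It remains to check that $(1-2\eta)y+z'\ge0$. Expanding the product, we see that $z'$ is the sum of the nonnegative arrays $P_Tz$ and of at most $2^r$ terms $\pm P_Jz$ with $|J|<t$. Such a term is supported on the cells with $I(\sigma)\subset J$, and on these cells $y=1/D$. By \eqref{eqmarginal}, its absolute value is at most
\[4\eta\,\bar n^{t-|J|}\ell^{|J|-k}\le\frac{4\eta}D\left(\frac{\bar n}\ell\right)^k\le\frac{4\eta\,\bar n^{1/100}}D=o\left(\frac1D\right).\qedhere\]
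\end{proof}

\subsection{A few inequalities}

\begin{lemma}\label{lemmaHellinger}
Let $\nu_1,\dots,\nu_r$ be probability distributions on a finite set $S$, and let $f:S\to\mathbb C$ satisfy $|f|\le1$. Then
\[\sum_{a\in S}\prod_{i=1}^r\nu_i(a)^{1/r}\le1-\frac{|\E_{\nu_1}f-\E_{\nu_2}f|^2}{4r}.\]
\end{lemma}
\begin{proof}
By the inequality of arithmetic and geometric means, the left hand side is at most
\[\frac1r\sum_a\left(2\sqrt{\nu_1(a)\nu_2(a)}+\nu_3(a)+\dots+\nu_r(a)\right)=1-\frac1r\|\sqrt{\nu_1}-\sqrt{\nu_2}\|_2^2.\]
By the Cauchy--Schwarz inequality, $|\E_{\nu_1}f-\E_{\nu_2}f|\le\|\nu_1-\nu_2\|_1\le2\|\sqrt{\nu_1}-\sqrt{\nu_2}\|_2$.
\end{proof}

The first part of the next lemma is Young's convolution inequality, which takes the place of Gibbs' inequality in \cite{MesG}. The second part would be false for $r=2$.

\begin{lemma}\label{lemmaYoung}
Let $p\ge5$ be a prime, let $s\in\F_p$, and let $\nu$ be a probability distribution on $\F_p$. Then
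\[\sum_{g_1+\dots+g_r=s}\ \prod_{i=1}^r\nu(g_i)^{1-1/r}\le1.\]
If $2/p\le\nu(0)\le1-2/p$, then the left hand side is at most $1-16/(rp^8)$.
\end{lemma}
\begin{proof}
On the set of solutions of $g_1+\dots+g_r=s$, consider the probability distributions $\nu_i(g_1,\dots,g_r)=\prod_{j\ne i}\nu(g_j)$. Our sum is the one in Lemma~\ref{lemmaHellinger}, so the first statement follows.

Let $\hat\nu(\xi)=\sum_g\nu(g)\exp(2\pi\mathrm i\xi g/p)$. Since $\sum_{\xi\ne0}\hat\nu(\xi)=p\nu(0)-1\ge1$, there is a $\xi\ne0$ such that $\beta=|\hat\nu(\xi)|\ge1/p$. Moreover,
\[1-\beta^2=\sum_{g,h}\nu(g)\nu(h)\left(1-\cos\frac{2\pi\xi(g-h)}p\right)\ge2\nu(0)(1-\nu(0))\frac8{p^2}\ge\frac{16}{p^3},\]
so $1-\beta\ge8/p^3$. For $f=\exp(2\pi\mathrm i\xi g_1/p)$, we have $|\E_{\nu_2}f|=\beta$ and $|\E_{\nu_1}f|=\beta^{r-1}\le\beta^2$. Thus, $|\E_{\nu_1}f-\E_{\nu_2}f|\ge\beta(1-\beta)\ge8/p^4$, and Lemma~\ref{lemmaHellinger} gives the second statement.
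\end{proof}

\begin{lemma}\label{lemmavariance}
For every profile $W$ and every $g_0\in G$,
\[\E_\sigma\sum_{g\in G}\prod_TW^g(\sigma_T)^{1/r}\le1-\frac{\Var_\tau W^{g_0}(\tau)}{4rk}.\]
\end{lemma}
\begin{proof}
Write the left hand side as $1-\lambda/(4r)$, and let $f_T(\sigma)=W^{g_0}(\sigma_T)$. Applying Lemma~\ref{lemmaHellinger} at each cell to the indicator of $g_0$, we obtain that $\E_\sigma(f_T-f_{T'})^2\le\lambda$ for all $T,T'$.

The Efron--Stein inequality \cite{ES} gives $\Var f_T\le\sum_{i\in T}\E_\sigma(f_T-\E_if_T)^2$, where $\E_i$ averages over the $i$th coordinate. For each $i$, choose $T'$ with $i\notin T'$. Then $f_{T'}$ does not depend on the $i$th coordinate, so $\E_\sigma(f_T-\E_if_T)^2\le\E_\sigma(f_T-f_{T'})^2\le\lambda$. Thus, $\Var f_T\le t\lambda$. The means of the functions $f_T$ differ by at most $\sqrt\lambda$. Therefore, $\Var_\tau W^{g_0}(\tau)\le(t+1)\lambda\le k\lambda$.
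\end{proof}

We also need the following special case of Finner's inequality.

\begin{lemma}[Finner \cite{Finner}]\label{lemmaFinner}
Let $f_T:[n]^T\to[0,\infty)$ for each $T$, and let $q\ge\binom{k-1}{t-1}=rt/k$. Then
\[\E_\sigma\prod_Tf_T(\sigma_T)\le\prod_T\left(\E_\sigma f_T(\sigma_T)^q\right)^{1/q}.\]
\end{lemma}

\section{The proof of Theorem~\ref{thm1} and its corollaries}

Throughout this section, $p$ is a prime with $n^{\gamma^2}\le p\le2n^{\gamma^2}$. Note that
\begin{equation}\label{eqscales}
p\le n^\gamma,\qquad p^rn^{-\gamma}=O(n^{-\gamma/2}),\qquad n^{-\gamma/2}=o(p^{-9}),\qquad\log n=o(p).
\end{equation}
For a packing $M$ and a line $\tau$, let $M(\tau)$ be the set of those $i\in[m]$ for which $B_i$ contains a slot of $\tau$. Thus, $\tau$ is full if and only if $|M(\tau)|=r$.

\subsection{Bounding the number of solutions mod $p$}

Let $\mathcal B_1$ be the set of packings $M$ for which there are $s\in\F_p$ and $\chi:[m]\to\F_p$ such that
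\begin{enumerate}[(i)]
\item the number of zeros of $\chi$ is between $4N/p$ and $N-4N/p$, and
\item all but at most $2rp^{-9}N$ lines $\tau$ are full and satisfy $\sum_{i\in M(\tau)}\chi(i)=s$.
\end{enumerate}

\begin{lemma}\label{lemmaB1}
We have $|\mathcal B_1|\le R\exp(-Np^{-9})$.
\end{lemma}
\begin{proof}
Fix $s$. Given $M$ and $\chi$, color the slots of $B_i$ by $\chi(i)$, and color the free slots by $1$. Then $M$ is compatible with this coloring. So we can apply Theorem~\ref{thmLD} with $G=\F_p$, $g_0=0$, $z_1=4/p$, $z_2=1-4/p$, $\delta=2rp^{-9}$, and
\[\mathcal C=\{(g_1,\dots,g_r)\,:\,g_1+\dots+g_r=s\},\qquad\phi(g,y)=y^{1-1/r}+n^{-\gamma}.\]

Let $W$ be a profile that appears in the supremum. Then $3/p\le\E_\tau W^0(\tau)\le1-3/p$. Since $y/\phi(g,y)\le y^{1/r}$, Lemma~\ref{lemmavariance} gives
\begin{equation}\label{eqTheta1}
\Theta(W)\le1-\frac{\Var_\tau W^0(\tau)}{4rk}.
\end{equation}
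Since $|\mathcal C|=p^{r-1}$, we see from \eqref{eqscales} that
\begin{equation}\label{eqY1}
Y(W)\le\E_\tau\sum_{g_1+\dots+g_r=s}\ \prod_{i=1}^rW^{g_i}(\tau)^{1-1/r}+O(n^{-\gamma/2}).
\end{equation}
By Lemma~\ref{lemmaYoung}, the average in \eqref{eqY1} is at most $1$.

If $\Var_\tau W^0(\tau)\ge1/(2p^2)$, then \eqref{eqTheta1} gives $\Theta(W)\le1-1/(8rkp^2)$. Otherwise, by Chebyshev's inequality, at least half of the lines satisfy $2/p\le W^0(\tau)\le1-2/p$. Then, by Lemma~\ref{lemmaYoung}, the average in \eqref{eqY1} is at most $1-8/(rp^8)$. In both cases,
\[\Phi(W)\le-\frac8{rp^8}+O(n^{-\gamma/2}).\]
By \eqref{eqscales}, the error terms here and in Theorem~\ref{thmLD} are $o(p^{-8})$. Summing over the $p$ values of $s$, the statement follows.
\end{proof}

\subsection{Excluding small stopping sets}

A rational solution may have denominators divisible by $p$. To handle this, we need an analogue of the fact that sparse random complexes have essentially no small cores \cite{ALLM}. We call $U\subset[m]$ a \emph{stopping set} of $M$ if $|U\cap M(\tau)|\ne1$ for every full line $\tau$. Let $\mathcal B_2$ be the set of packings that have a stopping set $U$ with $p^{-9}N\le|U|\le5N/p$.

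\begin{lemma}\label{lemmaB2}
We have $|\mathcal B_2|\le R\exp(-Np^{-9}/5)$.
\end{lemma}
\begin{proof}
Color the slots of the blocks $B_i$ with $i\in U$ by $1$, and all the other slots by $0$. We apply Theorem~\ref{thmLD} with $G=\{0,1\}$, $g_0=1$, $z_1=p^{-9}$, $z_2=5/p$ and $\delta=ru$. Let $\mathcal C$ be the set of patterns in which the number of ones is different from $1$, and let
\[\phi(0,y)=1,\qquad\phi(1,y)=2^{-r}\sqrt y+n^{-\gamma}.\]

Let $W$ be a profile that appears in the supremum, and let $z=\E_\tau W^1(\tau)$. Then $p^{-9}/2\le z\le6/p$. Since $\phi\le1$ and $r\ge3$,
\[Y(W)\le1+2^r\,\E_\tau\phi_W^1(\tau)^2\le1+\frac z4+O(n^{-2\gamma}).\]
A product of numbers in $[0,1]$ is at most their average, so the color $0$ contributes at most $1-z$ to $\Theta(W)$. For the color $1$, we use Lemma~\ref{lemmaFinner} with $q=\max(2,rt/k)$. We have $\E_\sigma W^1(\sigma_T)^{q/2}\le rz$ for each $T$, so the contribution of this color is at most
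\[2^{r^2}\,\E_\sigma\prod_T\sqrt{W^1(\sigma_T)}\le2^{r^2}(rz)^{r/q}=o(z),\]
because $r/q=\min(r/2,k/t)>1$. Therefore, $\Phi(W)\le-z/2\le-p^{-9}/4$. The error term in Theorem~\ref{thmLD} is $O(n^{-\gamma/2})=o(p^{-9})$, so the statement follows.
\end{proof}

\subsection{Rational solutions have few zeros}

\begin{lemma}\label{lemmarational}
Let $M$ be a packing outside $\mathcal B_1\cup\mathcal B_2$. Assume that $y:[m]\to\mathbb Q$ satisfies
\[\sum_{i\in M(\tau)}y(i)=1\qquad\text{for every full line }\tau.\]
Then $y$ has fewer than $4N/p$ zeros.
\end{lemma}
\begin{proof}
For $j\in\mathbb Z$, let $U_j$ be the set of those $i$ for which $y(i)\ne0$ and the $p$-adic valuation of $y(i)$ is at most $j$. If exactly one term of a sum has valuation at most $j$, then so does the sum. Hence $U_j$ is a stopping set for every $j<0$. Since $M\notin\mathcal B_2$, for every $j<0$, we have either $|U_j|<p^{-9}N$ or $|U_j|>5N/p$.

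Let $j$ be the smallest negative integer with $|U_j|>5N/p$, and let $j=0$ if there is no such integer. In both cases, $|U_{j-1}|<p^{-9}N$. For $i\notin U_{j-1}$, the number $p^{-j}y(i)$ can be reduced mod $p$. Let $\chi(i)\in\F_p$ be its residue. For $i\in U_{j-1}$, let $\chi(i)=1$. Let $s$ be the residue of $p^{-j}$.

Every full line $\tau$ with $M(\tau)\cap U_{j-1}=\emptyset$ satisfies $\sum_{i\in M(\tau)}\chi(i)=s$. The number of other lines is at most $ruN+rp^{-9}N\le2rp^{-9}N$. So condition (ii) in the definition of $\mathcal B_1$ holds.

If $j<0$, then $\chi$ is nonzero on $U_j$. If $j=0$, then $s=1$, so for at least $N/2$ lines $\tau$, the function $\chi$ is nonzero somewhere on $M(\tau)$. Then $\chi$ has at least $N/(2r)$ nonzero values. In both cases, $\chi$ has at most $N-4N/p$ zeros. Since $M\notin\mathcal B_1$, condition (i) fails, so $\chi$ has fewer than $4N/p$ zeros. Finally, every zero of $y$ is a zero of $\chi$.
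\end{proof}

\subsection{The proof of Theorem~\ref{thm1}}

We start with the lower bound, which we prove for $\Omega_{\bar n}$. Let $n$ and $m$ be given by \eqref{eqparameters}, and let $\bar N=r\bar n^t=(1+O(n^{-\gamma}))N$. Call a packing \emph{good} if it is typical and it is not in $\mathcal B_1\cup\mathcal B_2$. By Lemmas~\ref{lemmatypical}, \ref{lemmaB1} and \ref{lemmaB2}, together with \eqref{eqscales}, there are at least $Re^{-o(N)}$ good packings.

Let $M$ be a good packing, and let $\sigma^i$ be the cell under $B_i$. Let $F_M$ be the set of those $x\in\Omega_{\bar n}$ that vanish at every cell which lies on a full line of $M$ and is not one of $\sigma^1,\dots,\sigma^m$. Then $F_M$ is a face of $\Omega_{\bar n}$. The sum of $x_M$ over a full line is already $1$, so the array provided by Lemma~\ref{lemmacomplete} agrees with $x_M$ on every full line. Thus, $F_M$ is not empty. Choose a vertex $x^M$ of $F_M$. This is a vertex of $\Omega_{\bar n}$. In particular, it is rational, and its support has at most $\bar N$ elements.

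Let $y(i)=x^M(\sigma^i)$ if $\sigma^i\notin\{\sigma^1,\dots,\sigma^{i-1}\}$, and let $y(i)=0$ otherwise. Since $x^M\in F_M$, Lemma~\ref{lemmarational} applies to $y$. Thus, apart from fewer than $4N/p$ exceptional indices, the cells $\sigma^i$ are distinct elements of the support of $x^M$.

Next we bound the number of good packings that give the same vertex. There are at most $(mn^k+1)^{4N/p}=e^{o(N)}$ ways to choose the exceptional indices and their cells. The cells of the other indices can be chosen from the support in at most $\bar N!=(N/e)^Ne^{o(N)}$ ways. Given all the cells, the slots of each line can be distributed among the blocks in at most $r!$ ways. Therefore,
\[V^{k,t}(\bar n)\ge\frac{Re^{-o(N)}}{(N/e)^N(r!)^N}=\left(\frac{r^{r-1}n^{k-t}}{r!\,e^{r-1}}\right)^Ne^{-o(N)}=\left(\frac{r^{r-1}\bar n^{k-t}}{r!\,e^{r-1}}\right)^{\bar N}e^{-o(\bar N)}.\]

The upper bound is obtained as in \cite{LZZ}. By McMullen's theorem \cite{McM}, a polytope of dimension $a$ with at most $b$ facets has at most
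\[\binom{b-\lceil a/2\rceil}{b-a}+\binom{b-\lfloor a/2\rfloor-1}{b-a}\]
vertices. For $\Omega_n$, we can take $b=n^k$ and $a=n^k-\rho$. Since $\rho\le N=o(n^k)$, we obtain that
\[V^{k,t}(n)\le2\binom{\lfloor(n^k+N)/2\rfloor}N\le2\left(\frac{e(n^k+N)}{2N}\right)^N=\left(\left(\frac e{2r}+o(1)\right)n^{k-t}\right)^N.\]

\subsection{The proof of Corollary~\ref{cor1}}

For $k=d+1$ and $t=d$, we have $r=d+1$ and $N=(d+1)n^d$. By \eqref{eqL}, $L_{n,d}^{d+1}=((1+o(1))n/e^{r-1})^N$. Since $r^{r-1}>r!$ for $r\ge3$, the first statement follows from Theorem~\ref{thm1}. For $r=3$, the constants in Theorem~\ref{thm1} are $3/(2e^2)>0.203$ and $e/6<0.454$.

\subsection{The proof of Corollary~\ref{cor2}}

Let $s=(1-C/\log n)N$. A vertex is determined by its support, so for large $n$, the number of vertices with at most $s$ nonzero entries is at most
\[\left(\frac{en^k}s\right)^s\le\left(n^{k-t}\right)^s\le\left(e^{-C}n^{k-t}\right)^N.\]
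If $C$ is large enough, then by Theorem~\ref{thm1}, this is at most $e^{-N}V^{k,t}(n)$.

\subsection{The proof of Corollary~\ref{cor3}}

Let $a=n^k-\rho$. Every $j$-dimensional face is the intersection of $a-j$ facets, so $f_j\le\binom{n^k}{a-j}=\binom{n^k}{\rho+j}$.

For the lower bound, we count the incidences between vertices and $j$-dimensional faces. In a polytope of dimension $a$, every vertex is in at least $\binom aj$ faces of dimension $j$. Let $F$ be a $j$-dimensional face, and let $S$ be the union of the supports of its points. Then $j\ge|S|-\rho$. So $F$ has at most $\rho+j$ facets, and hence at most $\binom{\rho+j}j$ vertices. Therefore,
\[f_j\ge V^{k,t}(n)\frac{\binom aj}{\binom{\rho+j}j}=\frac{V^{k,t}(n)}{\binom{n^k}\rho}\binom{n^k}{\rho+j}.\]
Since $\binom{n^k}\rho\le\binom{n^k}N\le(en^{k-t}/r)^N$, the statement follows from Theorem~\ref{thm1}.

\section{The proof of the large deviation bound}

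In this section, we prove Theorem~\ref{thmLD}. As in \cite{CV,MesG}, a regularity lemma divides the colorings into a small number of classes, which we then treat one at a time.

\subsection{Regularity lemma}

A \emph{cylinder} of direction $T$ is a set of the form
\[C=\{\tau\in[n]^T\,:\,\tau_{T\setminus\{i\}}\in C_i\text{ for all }i\in T\},\qquad\text{where }C_i\subset[n]^{T\setminus\{i\}}.\]
There are at most $r2^{tn^{t-1}}$ cylinders in total. For a real function $f$ on the set of lines, let
\[\|f\|_\square=\max_C\frac1{n^t}\Big|\sum_{\tau\in C}f(\tau)\Big|,\]
where the maximum is over all cylinders. For $t=2$, this is the usual cut norm in each direction.

\begin{lemma}\label{lemmacounting}
Let $f$ and $f'$ be functions from the set of lines to $[0,b]$. Then
\[\Big|\E_\sigma\prod_Tf(\sigma_T)-\E_\sigma\prod_Tf'(\sigma_T)\Big|\le rb^{r-1}\|f-f'\|_\square.\]
\end{lemma}
\begin{proof}
We replace $f$ by $f'$ in one direction at a time. The change caused by the direction $T_0$ is the average of $(f-f')(\sigma_{T_0})$ times $r-1$ further factors. Fix the coordinates outside $T_0$. Each of the further factors is independent of some coordinate in $T_0$, and it is $b$ times an average of the indicators of its level sets. So their product is $b^{r-1}$ times an average of indicators of cylinders of direction $T_0$.
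\end{proof}

The next lemma is a variant of the Frieze--Kannan regularity lemma \cite{FK}, in which some of the test functions depend on the approximation itself. The proof is a boosting argument of the kind used by Trevisan, Tulsiani and Vadhan \cite{TTV}.

\begin{lemma}\label{lemmaregularity}
Let $G$ and $\phi$ be as in Theorem~\ref{thmLD}. There is a set $\mathcal W$ of profiles with $\log|\mathcal W|=O(Nn^{-1/2}\log n)$ and the following property. For every profile $F$, there is a $W\in\mathcal W$ such that for all $g\in G$,
\begin{equation}\label{eqregular}
\|F^g-W^g\|_\square\le\eta\qquad\text{and}\qquad\left\|\frac{F^g-W^g}{\phi_W^g}\right\|_\square\le\eta n^\gamma.
\end{equation}
\end{lemma}
\begin{proof}
We use the inner product $\langle F,W\rangle=n^{-t}\sum_{\tau,g}F^g(\tau)W^g(\tau)$. The profiles form a compact convex set, and the squared distance of any two of them is at most $2r$.

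Start with the profile $W\equiv1/|G|$. Suppose that \eqref{eqregular} fails for a color $g$. Then there is a cylinder $C$ and a vector $H$ such that $\langle F-W,H\rangle>\eta$, where $H$ vanishes at the colors other than $g$, and $H^g$ is one of the four functions $\pm\mathbf 1_C$ and $\pm n^{-\gamma}\mathbf 1_C/\phi_W^g$. Note that $\langle H,H\rangle\le1$. We replace $W$ by the profile $W'$ closest to $W+\eta H$. Projection onto a convex set does not increase the distance from its points, so
\[\|F-W'\|^2\le\|F-W-\eta H\|^2\le\|F-W\|^2-\eta^2.\]
Thus, \eqref{eqregular} holds after at most $2r\eta^{-2}=2r\sqrt n$ steps.

The final profile is determined by the list of the choices made in these steps, and there are at most $4|G|r2^{tn^{t-1}}$ options in each step. We take $\mathcal W$ to be the set of all possible final profiles.
\end{proof}

\subsection{An entropy bound for weighted packings}

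The next lemma uses Radhakrishnan's entropy method \cite{Rad}, in the form developed for designs and hypergraph matchings in \cite{LLperm,Luria}.

\begin{lemma}\label{lemmaentropy}
Let $\omega$ be a function from the set of blocks to $[0,n^{1/100}]$, let $\bar\omega$ be its average, and let $\theta=\max(\bar\omega,1/2)$. Then
\[\sum_M\prod_{i=1}^m\omega(B_i)\le R\,\theta^N\exp(O(Nn^{-\gamma/2})),\]
where the sum is over all packings $M=(B_1,\dots,B_m)$.
\end{lemma}
\begin{proof}
The set $S$ of covered slots can be chosen in $\binom{rN}{ruN}=\exp(O(Nn^{-\gamma}\log n))$ ways. So it is enough to bound the contribution $Z$ of a fixed $S$, and we may assume that $Z>0$. Choose a random packing covering $S$ with probability proportional to $\prod_i\omega(B_i)$. Let $\Lambda_i$ be the total weight of the blocks contained in $S\setminus(B_1\cup\dots\cup B_i)$. Denoting the Shannon entropy by $\mathsf H$, we have
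\[\log Z=\sum_{i=0}^{m-1}\big(\mathsf H(B_{i+1}\mid B_1,\dots,B_i)+\E\log\omega(B_{i+1})\big)\le\sum_{i=0}^{m-1}\E\log\Lambda_i\le\sum_{i=0}^{m-1}\log\E\Lambda_i,\]
by the chain rule, Gibbs' inequality and Jensen's inequality.

Condition on the set $\{B_1,\dots,B_m\}$. The order of its elements is uniform. If a block $B\subset S$ meets $r$ different members of this set, then it contributes to $\Lambda_i$ with probability at most $(1-i/m)^r$. Every other block $B\subset S$ has two slots in common with some $B_j$, and there are at most $m\binom r2\Delta/n\le r^2Q/n$ such blocks. Therefore,
\[\E\Lambda_i\le Q\left(\bar\omega\left(1-\frac im\right)^r+r^2n^{-0.99}\right)\le Q\theta\left(1-\frac im+n^{-\gamma}\right)^r.\]
Moreover,
\[\sum_{i=0}^{m-1}\log\left(1-\frac im+n^{-\gamma}\right)\le m\int_0^1\log(y+2n^{-\gamma})\,dy=-m+O(Nn^{-\gamma}\log n).\]
Thus, $Z\le(Q\theta e^{-r})^m\exp(O(Nn^{-\gamma}\log n))$. Since $Q\theta e^{-r}\ge1$ and $m\le N$, the statement follows.
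\end{proof}

\subsection{The proof of Theorem~\ref{thmLD}}

Let $\psi$ be a coloring satisfying (a) and (b). Let $F^g(\tau)$ be the fraction of the slots of $\tau$ that have color $g$. Then $F$ is a profile, and Lemma~\ref{lemmaregularity} provides a profile $W=W_\psi\in\mathcal W$. Since each $[n]^T$ is a cylinder, the first inequality in \eqref{eqregular} gives
\[z_1-\eta\le\E_\tau W^{g_0}(\tau)\le z_2+\eta.\]

For a block $B$ over a cell $\sigma$, let
\[\omega(B)=\begin{cases}\prod_T\phi_W^g(\sigma_T)^{-1}&\text{if all the slots of $B$ have the same color $g$,}\\0&\text{otherwise.}\end{cases}\]
Then $0\le\omega\le n^{r\gamma}=n^{1/100}$. By Lemma~\ref{lemmacounting} and the second inequality in \eqref{eqregular},
\[\bar\omega=\E_\sigma\sum_{g\in G}\prod_T\frac{F^g(\sigma_T)}{\phi_W^g(\sigma_T)}\le\Theta(W)+|G|\,r\,n^{r\gamma}\eta\le\Theta(W)+n^{-1/5}.\]

Let
\[\Pi_W(\psi)=\prod_\tau\prod_{i=1}^r\phi_W^{\psi(\tau,i)}(\tau).\]
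If $M$ is compatible with $\psi$, then in the product $\Pi_W(\psi)\prod_i\omega(B_i)$, everything cancels except for the factors of the $ruN$ free slots. So this product is at least $n^{-\gamma ruN}$. Combining this with Lemma~\ref{lemmaentropy} and the inequality $\theta\le e^{\theta-1}$, we see that the number of packings compatible with $\psi$ is at most
\begin{equation}\label{eqonecoloring}
R\,\Pi_W(\psi)\exp\left(N\left(\max\left(\Theta(W),\tfrac12\right)-1\right)+O(Nn^{-\gamma/2})\right).
\end{equation}

Now fix $W$, and also fix the set $E$ of lines whose pattern is outside $\mathcal C$. Let
\[Y_\tau=\sum_{(g_1,\dots,g_r)\in\mathcal C}\ \prod_{i=1}^r\phi_W^{g_i}(\tau).\]
We have $\max(Y_\tau,1/e)\le e^{Y_\tau-1}$ for every line $\tau$. So the sum of $\Pi_W(\psi)$ over all the colorings with this set $E$ is at most
\begin{equation}\label{eqallcolorings}
(2|G|)^{r|E|}\prod_{\tau\notin E}Y_\tau\le\left(e(2|G|)^r\right)^{\delta N}\exp\left(N(Y(W)-1)\right).
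\end{equation}
There are at most $(N+1)^{\delta N}$ choices for $E$, and at most $\exp(O(Nn^{-1/2}\log n))$ choices for $W$. Summing \eqref{eqonecoloring} with the help of \eqref{eqallcolorings}, we obtain that
\[|\mathcal B|\le R\exp\left(N\sup_W\Phi(W)+O\left(\delta N\log n+Nn^{-\gamma/2}\right)\right),\]
which is the statement of Theorem~\ref{thmLD}.

\end{document}
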